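\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\stoptime}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cube}{\mathcal{Q}}
\newcommand{\ba}{{\bar a}}
\newcommand{\pto}{\xrightarrow{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cascades with Community Structure: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moharrami, Subramanian, Liu and Lelarge proved that mean-field equations describe both the evolution and the final state of a threshold cascade on a configuration model with communities. We give a short, self-contained proof of their theorem. Each half-edge receives a uniform label, and each class of half-edges receives a falling level. At all times, the state of the cascade is close to an explicit function of the levels. The trajectory then follows by compactness, and the final state from the fact that the number of active half-edges cannot be negative. The proof covers any number of communities, unbounded degrees, and fixed points on the boundary of the unit cube.
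\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper, we revisit the threshold model \cite{Morris,Watts} on a sparse random graph whose vertices are divided into communities. A random set of seeds is active at the start. Any other vertex turns active, and stays so, once the number of its active neighbors exceeds its threshold.

The main theorem of Moharrami, Subramanian, Liu and Lelarge \cite[Theorem 8.5]{MSLL} makes two assertions about a monotone mean-field map $F$. First, if vertices above some fixed degree cannot be activated, then the edge-by-edge exploration of the cascade follows the trajectory of the ordinary differential equations (ODEs) $\dot\mu=F(\mu)-\mu$. Second, with no restriction on the thresholds, the exploration stops at the largest fixed point of $F$, provided the Jacobian matrix there has Perron--Frobenius eigenvalue below $1$. Their proof truncates the degrees, applies Wormald's theorem to a large system of ODEs, reduces that system, and invokes LaSalle's principle. To show that the cascade stops, it then couples the truncated process with two further processes on an enlarged graph.

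We prove both assertions, as Theorem~\ref{thm:main}, without any of these steps. The only outside results that we need are the weak law of large numbers, Scheff\'e's lemma, Doob's inequality, the Arzel\`a--Ascoli theorem, and uniqueness for Lipschitz ODEs. The argument also gives the first assertion without a degree cutoff whenever the ODEs have a unique solution. This confirms, under that proviso, the conjecture in \cite[Remark 8.6]{MSLL}.

\medskip
\noindent{\bf Proof Technique:}
Half-edges fall into classes, according to their own community and the community that they point to. We give every half-edge an independent uniform label, and every class $a$ a level $M_a$ that falls continuously from $1$. A half-edge of an inactive vertex is paired when the level of its class reaches its label.

The levels move at random, interdependent speeds. However, the states of the inactive vertices depend only on where the levels are, and a law of large numbers for the labels holds at all positions at once. Together with one martingale, this shows that the number of active half-edges in class $a$ is
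\[
n\lambda_a M_a\bigl(M_\ba-F_\ba(M)\bigr)+o(n)
\]
throughout the process, where $\ba$ is the class matched to $a$ and $\lambda_a$ is a constant. Substituting this expression into the speed of the levels gives the ODEs, which carry the levels down to the fixed point. They cannot go further, because just below a stable fixed point the expression is negative for some class.

\medskip
\noindent{\bf Related Works:}
For one community, the model was analyzed with differential equations by Balogh and Pittel \cite{BP} and Amini \cite{Amini}, and with death processes by Lelarge \cite{Lelarge}. The death-process method is due to Janson and Luczak \cite{JL}, and it is the closest precedent for our proof. We take from it the uniform law of large numbers for half-edge lifetimes, and the idea of stopping the process by showing that a count would turn negative. Janson, Luczak and Windridge \cite{JLW} developed the method for epidemics, using the continuous-time dynamics that we adopt. The labels are a form of Sellke's construction \cite{Sellke}, and the levels resemble Kim's cut-off line \cite{Kim}. For one community, the reading of the ODEs as a continuous-time evolution appears in Miller's edge-based model \cite{Miller}.

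In \cite{JL,Lelarge,JLW} there is a single level, which can be made deterministic by a choice of clock. No such choice is available for several communities. What we add is a construction with one random level per class, and a barrier that confines these levels even when some classes are exhausted.

Final states of multi-type models have also been studied by other means. Detering, Meyer-Brandis, Panagiotou and Ritter \cite{DMPR} treat a directed block model through the roots of a monotone system. Cooley, Lee and Ravelomanana \cite{CLR} treat general message-passing rules at a contracting fixed point, using an auxiliary random graph and a subcritical branching process. We use no result from these papers or from \cite{MSLL}.

\medskip
\noindent{\bf Organization:}
Sections~\ref{sec:model} and~\ref{sec:mf} define the model and the mean-field map. Section~\ref{sec:process} introduces the labels and levels, Section~\ref{sec:ode} derives the ODEs, and Section~\ref{sec:fixed} builds the barrier. The theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:open} lists what remains open, and Appendix~\ref{app} contains three routine proofs.

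\medskip
\noindent{\bf Notation:}
Inequalities between vectors, and the minimum $y\wedge z$, are taken coordinatewise. The all-ones vector is $\one$, and $|d|$ is the sum of the coordinates of $d\in\mathbb{Z}_+^k$. We write $Bi(u;d,p)=\binom{d}{u}p^u(1-p)^{d-u}$. The index $n$ is often suppressed.

\section{Mathematical Model}\label{sec:model}

There are $n$ vertices in $k$ communities, with $k$ fixed. A vertex has \emph{type} $(j,d)$, where $d\in\mathbb{Z}_+^k$, if it lies in community $j$ and has $d_l$ half-edges pointing to community $l$ for each $l$. These $d_l$ half-edges belong to the \emph{class} $a=(j,l)$. We put $\ba=(l,j)$, and set $\delta_a=1$ if $a=\ba$ and $\delta_a=0$ otherwise. The classes $a$ and $\ba$ have equal size, which is even if $a=\ba$. The random multigraph is formed by matching each class $a$ uniformly with $\ba$, independently for different pairs $\{a,\ba\}$.

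Let $n_{j,d}$ be the number of vertices of type $(j,d)$.

\begin{definition}\label{def:reg}
The degrees are \emph{regular} if there is a probability distribution $(p_{j,d})$ such that, for all $j$, $l$ and $d$,
\[
\frac{n_{j,d}}{n}\to p_{j,d},\qquad \sum_d d_l\,\frac{n_{j,d}}{n}\to\lambda_{(j,l)}:=\sum_d d_l\,p_{j,d}\in(0,\infty).
\]
\end{definition}

We assume regularity throughout. It is implied by the degree regularity conditions of \cite{MSLL}. Note that $\lambda_a=\lambda_\ba$, and that Scheff\'e's lemma gives
\begin{equation}\label{eq:scheffe}
\sum_{j,d}(1+|d|)\,\Bigl|\frac{n_{j,d}}{n}-p_{j,d}\Bigr|\to0.
\end{equation}

A vertex of type $(j,d)$ has a threshold $K_j(d)\ge0$. It is a seed with probability $\alpha_j(d)$, independently of everything else. We put $q_{j,d}=p_{j,d}(1-\alpha_j(d))$. As in \cite{MSLL}, the condition $d_{\max}<\infty$ means that $K_j(d)=|d|$ whenever $|d|$ exceeds a constant $d_{\max}$, and $d_{\max}=\infty$ means that the thresholds are arbitrary.

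\section{Mean-Field Equations}\label{sec:mf}

Let $\cube=[0,1]^{k^2}$, with coordinates indexed by the classes. The coordinate $(j,l)$ is written $(j\gets l)$ in \cite{MSLL}. For $a=(j,l)$ and $y\in\cube$, the mean-field map is given by
\[
F_\ba(y)=\frac{1}{\lambda_a}\sum_{d:\,d_l\ge1} d_l\,q_{j,d}\sum_{u:\,|u|\le K_j(d)}\ \prod_{r=1}^k Bi\bigl(u_r;\,d_r-1_{\{r=l\}},\,1-y_{(j,r)}\bigr).
\]
The inner sum is the probability that a sum of independent binomials is at most $K_j(d)$. Hence $F:\cube\to\cube$ is continuous and nondecreasing. The iterates $F^r(\one)$ decrease to a fixed point $\mu^*$. This is the largest fixed point, since $y=F(y)$ implies $y=F^r(y)\le F^r(\one)$. The mean-field ODEs are
\begin{equation}\label{eq:ode}
\dot\mu(s)=F(\mu(s))-\mu(s),\qquad \mu(0)=\one,\qquad \mu(s)\in\cube.
\end{equation}
If $d_{\max}<\infty$, then $F$ is a polynomial, so \eqref{eq:ode} has at most one solution.

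Next we define the state that corresponds to a point $y\in\cube$. Indices $(j,d,u)$ always range over $0\le u\le d$ and $|u|\le K_j(d)$. Put
\begin{gather*}
i_{j,d,u}(y)=q_{j,d}\prod_{l=1}^k Bi\bigl(u_l;d_l,1-y_{(j,l)}\bigr),\qquad
\nu_a(y)=\lambda_a\,y_a\,y_\ba,\\
g_a(y)=\lambda_a\,y_a\bigl(y_\ba-F_\ba(y)\bigr),\qquad x(y)=\bigl(i(y),\nu(y),g(y)\bigr).
\end{gather*}
We measure such triples in the norm
\[
\|(i,\nu,g)\|=\sum_{j,d,u}(1+|d|)\,|i_{j,d,u}|+\sum_a\bigl(|\nu_a|+|g_a|\bigr).
\]
The map $x$ is continuous in this norm, because $\sum_u i_{j,d,u}(y)\le p_{j,d}$. The identity $(d-u)Bi(u;d,1-y)=d\,y\,Bi(u;d-1,1-y)$ gives, for $a=(j,l)$,
\begin{equation}\label{eq:identity}
\sum_{d,u}(d_l-u_l)\,i_{j,d,u}(y)=\lambda_a\,y_a\,F_\ba(y)=\nu_a(y)-g_a(y).
\end{equation}
Finally, let
\[
\tau(y)=\frac12\sum_a\lambda_a(1-y_ay_\ba),\qquad t_*=\tau(\mu^*).
\]

\section{Markov Process of Adoption}\label{sec:process}

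The process of \cite{MSLL} reveals the multigraph along with the cascade. Initially the seeds are active and all half-edges are unpaired. An \emph{unpaired} half-edge is called active or inactive according to the state of its vertex. In each step, a uniformly chosen active half-edge is paired with a uniformly chosen other unpaired half-edge of the matching class. An inactive vertex of type $(j,d)$ becomes active when more than $K_j(d)$ of its half-edges have been paired. The process stops after $\stoptime^n$ steps, when no active half-edge is left.

Let $I_{j,d,u}$ count the inactive vertices of type $(j,d)$ that have $u_l$ paired half-edges of class $(j,l)$ for each $l$. Let $N_a$ and $A_a$ count the unpaired and the active half-edges of class $a$. Then $N_a=N_\ba$, and for $a=(j,l)$,
\begin{equation}\label{eq:balance}
\sum_{d,u}(d_l-u_l)\,I_{j,d,u}=N_a-A_a .
\end{equation}
We write $X^n[m]$ for the state $(I,N,A)$ after $\min\{m,\stoptime^n\}$ steps.

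We run the process in continuous time by selecting each active half-edge at rate $1$. This does not change the law of the sequence of steps. We write $X^n(s)$ for the state at time $s$, so that $X^n(\infty)=X^n[\stoptime^n]$. A given inactive half-edge of class $a$ is now paired at rate
\begin{equation}\label{eq:rate}
h_a=\frac{A_\ba}{N_a-\delta_a}\in[0,2],
\end{equation}
where $h_a=0$ if $N_a=0$. Define the \emph{level} of class $a$ by
\[
M_a(s)=\exp\Bigl(-\int_0^s h_a(r)\,dr\Bigr).
\]

Give each half-edge $e$ an independent \emph{label} $U_e$, uniform on $(0,1)$, and generate the pairings by two rules.
\begin{enumerate}
\item When $M_a$ reaches the label of an inactive half-edge of class $a$, pair that half-edge with a uniformly chosen active half-edge of class $\ba$.
\item Pair active half-edges with one another at their usual rates, using independent clocks.
\end{enumerate}
The rates $h_a$ are constant between pairings, so these rules define $X$ and $M$ together, one pairing at a time.

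\begin{lemma}\label{lem:law}
The two rules produce the continuous-time process of adoption.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:law}.
\end{proof}

For a vertex $v$ of type $(j,d)$ and $y\in\cube$, let $u_v(y)\in\mathbb{Z}_+^k$ be the vector whose $l$th coordinate counts the half-edges $e$ of $v$ in class $(j,l)$ with $U_e\ge y_{(j,l)}$. Then
\begin{equation}\label{eq:labels}
i_{j,d,u}(y)=q_{j,d}\,\prob\bigl(u_v(y)=u\bigr).
\end{equation}
While $v$ is inactive, its paired half-edges are exactly those whose labels have been reached. If $v$ is not a seed, it therefore becomes active when $|u_v(M(s))|$ first exceeds $K_j(d)$, and this count never decreases. Consequently,
\begin{equation}\label{eq:static}
I_{j,d,u}(s)=\widehat I_{j,d,u}(M(s)),
\end{equation}
where $\widehat I_{j,d,u}(y)$ is the number of non-seed vertices $v$ of type $(j,d)$ with $u_v(y)=u$. The function $\widehat I$ depends only on the seeds and the labels.

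\section{Convergence to the ODEs}\label{sec:ode}

The following lemma is the only probabilistic estimate in the paper. It holds up to the end of the process.

\begin{lemma}\label{lem:lln}
As $n\to\infty$,
\[
\Delta_n:=\sup_{s\ge0}\,\bigl\|X^n(s)/n-x(M^n(s))\bigr\|\pto0.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lln}.
\end{proof}

Place all the processes on one probability space. Every subsequence has a further subsequence along which $\Delta_n\to0$ almost surely. To prove a convergence in probability, it is therefore enough to prove the convergence for every sequence of sample paths with $\Delta_n\to0$. \emph{From now on we fix such a sequence, and all arguments are deterministic.}

\begin{lemma}\label{lem:ode}
Every subsequence of $(M^n)$ has a further subsequence that converges, uniformly on bounded intervals, to a positive nonincreasing solution $\mu$ of \eqref{eq:ode}. Moreover, $\mu(\infty)\le\mu^*$.
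\end{lemma}
\begin{proof}
By \eqref{eq:rate}, each $M^n_a$ is nonincreasing, $2$-Lipschitz, and at least $e^{-2s}$. The Arzel\`a--Ascoli theorem gives a subsequential limit $\mu$ with the same properties. On a bounded interval the levels stay away from zero. Hence, uniformly on that interval and away from the jump times,
\[
\dot M_a=-M_a\,\frac{A_\ba}{N_a-\delta_a}
=-M_a\,\frac{\lambda_aM_\ba\bigl(M_a-F_a(M)\bigr)+o(1)}{\lambda_aM_aM_\ba+o(1)}
=F_a(M)-M_a+o(1).
\]
Integrating and passing to the limit shows that $\mu$ solves \eqref{eq:ode}. As $s\to\infty$, the derivative $\dot\mu(s)$ tends to $F(\mu(\infty))-\mu(\infty)$, which must vanish because $\mu$ is bounded. So $\mu(\infty)$ is a fixed point, and $\mu(\infty)\le\mu^*$.
\end{proof}

\section{Analysis of the Fixed Point}\label{sec:fixed}

We use stability only through the following property.

\begin{definition}\label{def:iso}
The fixed point $\mu^*$ is \emph{isolated from below} if there is $\varepsilon_0>0$ with the following property. For every $z\in\cube$ with $z\le\mu^*$ and $0<\|z-\mu^*\|_\infty\le\varepsilon_0$, some class $a$ satisfies $F_a(z)>z_a$.
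\end{definition}

As usual, we say that $F$ has Jacobian matrix $J$ at $\mu^*$ if $F(y)=\mu^*+J(y-\mu^*)+o(\|y-\mu^*\|_\infty)$ for $y\in\cube$. The entries of $J$ are nonnegative because $F$ is nondecreasing.

\begin{lemma}\label{lem:pf}
If the Perron--Frobenius eigenvalue of the Jacobian matrix of $F$ at $\mu^*$ is less than $1$, then $\mu^*$ is isolated from below.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:pf}.
\end{proof}

If all coordinates of $\mu^*$ are positive, then Definition~\ref{def:iso} says that some $g_\ba$ is negative at each point just below $\mu^*$. This is the barrier that we want. If $\mu^*_\ba=0$, then class $a$ is exhausted at $\mu^*$, and nothing need hold its level up. We will see that this level no longer affects the state. To disregard it, define a continuous map $\pi:\cube\to\cube$ by
\[
\pi_a(y)=\begin{cases}\min\{y_a,\mu^*_a\}&\text{if }\mu^*_\ba>0,\\ \mu^*_a&\text{if }\mu^*_\ba=0.\end{cases}
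\]
Thus $y\wedge\mu^*\le\pi(y)\le\mu^*$ and $\pi(\one)=\mu^*$.

\begin{lemma}\label{lem:idle}
For every $y\in\cube$, we have $x(y\wedge\mu^*)=x(\pi(y))$.
\end{lemma}
\begin{proof}
Put $w=y\wedge\mu^*$ and $z=\pi(y)$. Let $B$ be the set of classes $a$ with $w_a<z_a$. For $a\in B$ we have $\mu^*_\ba=0$, and hence
\[
w_\ba=z_\ba=0,\qquad F_\ba(z)\le F_\ba(\mu^*)=0.
\]
The first relation gives $\nu(w)=\nu(z)$. The second, with \eqref{eq:identity}, shows that $i_{j,d,u}(z)=0$ whenever $u_l<d_l$ for some $(j,l)\in B$.

Consider a vertex $v$ of type $(j,d)$ with $q_{j,d}>0$, and recall \eqref{eq:labels}. On the event $|u_v(z)|\le K_j(d)$, almost surely every label of $v$ in a class $a\in B$ is at least $z_a$, so that $u_v(w)=u_v(z)$. Off this event, $|u_v(w)|\ge|u_v(z)|>K_j(d)$. Therefore $i(w)=i(z)$. Finally, $g(w)=g(z)$ by \eqref{eq:identity}.
\end{proof}

\begin{lemma}\label{lem:barrier}
Suppose that $\mu^*$ is isolated from below. For every sufficiently small $\varepsilon>0$, we have $\min_a g_a<0$ everywhere on the compact set
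\[
\Sigma_\varepsilon=\{y\in\cube:\|\pi(y)-\mu^*\|_\infty=\varepsilon\}.
\]
\end{lemma}
\begin{proof}
Let $\varepsilon\le\varepsilon_0$ be smaller than every positive coordinate of $\mu^*$. Take $y\in\Sigma_\varepsilon$, and put $w=y\wedge\mu^*$ and $z=\pi(y)$. By Definition~\ref{def:iso}, some class $a$ satisfies $z_a<F_a(z)\le\mu^*_a$. Since $z_a<\mu^*_a$, the definition of $\pi$ gives $\mu^*_\ba>0$ and $w_a=y_a$. In particular, $z_\ba\ge\mu^*_\ba-\varepsilon>0$. By Lemma~\ref{lem:idle},
\[
g_\ba(w)=g_\ba(z)=\lambda_a\,z_\ba\bigl(z_a-F_a(z)\bigr)<0.
\]
This forces $w_\ba>0$ and $F_a(w)>w_a$. Since $y\ge w$ and $y_a=w_a$, we get $y_\ba>0$ and $F_a(y)>y_a$. Hence $g_\ba(y)<0$.
\end{proof}

\section{Asymptotic Behavior of the Process of Adoption}\label{sec:main}

We can now prove the theorem of \cite{MSLL}. Convergence is in the norm $\|\cdot\|$, so it holds in particular for each coordinate.

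\begin{theorem}\label{thm:main}
Suppose that the degrees are regular.
\begin{enumerate}
\item Assume that $d_{\max}<\infty$ or, more generally, that \eqref{eq:ode} has only one solution. For every $0\le t<t_*$, the trajectory of the solution contains exactly one point $\mu_t$ with $\tau(\mu_t)=t$, and
\[
X^n[\lfloor tn\rfloor]/n\pto x(\mu_t).
\]
\item Let $d_{\max}\le\infty$. Assume that the Perron--Frobenius eigenvalue of the Jacobian matrix of $F$ at $\mu^*$ is less than $1$ or, more generally, that $\mu^*$ is isolated from below. Then
\[
X^n[\stoptime^n]/n\pto x(\mu^*).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We work with a sequence of sample paths for which $\Delta_n\to0$.

\smallskip
\noindent\emph{Part 1.}
By Lemma~\ref{lem:ode} and uniqueness, $M^n$ converges to the solution $\mu$ uniformly on bounded intervals. The function $\tau(\mu(s))$ is continuous and rises from $0$ to $\tau(\mu(\infty))\ge t_*$, so it takes the value $t$. Since $\mu$ is positive and nonincreasing, $\tau$ takes distinct values at distinct points of the trajectory. Thus $\mu_t$ exists and is unique.

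Each step uses two half-edges. The number of steps taken by time $s$ is therefore
\begin{equation}\label{eq:steps}
\frac12\sum_a\bigl(N_a(0)-N_a(s)\bigr)=n\,\tau(M^n(s))+o(n),
\end{equation}
uniformly in $s$. Choose $s'$ with $\tau(\mu(s'))>t$. For large $n$, step $\lfloor tn\rfloor$ takes place at some time $s_n\le s'$. Every limit point of $M^n(s_n)$ lies on the trajectory of $\mu$, and by \eqref{eq:steps} the value of $\tau$ there is $t$. Hence $M^n(s_n)\to\mu_t$, and $X^n(s_n)/n\to x(\mu_t)$.

\smallskip
\noindent\emph{Part 2.}
By Lemma~\ref{lem:pf}, $\mu^*$ is isolated from below under either hypothesis. Let $y$ be any limit point of the final levels $M^n(\infty)$. It suffices to show that $x(y)=x(\mu^*)$.

Pass to a subsequence along which $M^n(\infty)\to y$ and $M^n\to\mu$, as in Lemma~\ref{lem:ode}. The levels are nonincreasing, so $y\le\mu(s)$ for every $s$. Hence $y\le\mu^*$.

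Now fix a small $\varepsilon>0$. By Lemma~\ref{lem:barrier} and compactness, there is $c>0$ such that $\min_a g_a\le-c$ on $\Sigma_\varepsilon$. On the other hand, for all $a$ and $s$,
\[
g_a(M^n(s))\ge A_a(s)/n-\Delta_n\ge-\Delta_n .
\]
So for large $n$ the path $M^n$ never meets $\Sigma_\varepsilon$. The function $s\mapsto\|\pi(M^n(s))-\mu^*\|_\infty$ is continuous and starts at $0$, so it stays below $\varepsilon$ forever. As $\varepsilon$ is arbitrarily small, $\pi(y)=\mu^*$. By Lemma~\ref{lem:idle},
\[
x(y)=x(y\wedge\mu^*)=x(\pi(y))=x(\mu^*).\qedhere
\]
\end{proof}

\begin{remark}
To recover the formulation of \cite[Theorem 8.5]{MSLL}, take $k=2$. The numbers of revealed edges inside community $j$ and between the communities are
\[
T_j=\tfrac12\bigl(N_{(j,j)}(0)-N_{(j,j)}\bigr),\qquad T_m=N_{(1,2)}(0)-N_{(1,2)}.
\]
With $y=\mu_t$ in Part 1 and $y=\mu^*$ in Part 2, the theorem gives
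\[
\frac{I_{j,d,u}}{n}\pto i_{j,d,u}(y),\qquad
\frac{T_j}{n}\pto\frac{\lambda_{(j,j)}}{2}\bigl(1-y_{(j,j)}^2\bigr),\qquad
\frac{T_m}{n}\pto\lambda_{(1,2)}\bigl(1-y_{(1,2)}y_{(2,1)}\bigr).
\]
The formula for $i_{j,d,u}$ displayed in that theorem omits the factor $\beta_j(1-\alpha_j(d))$, where $\beta_j$ is the limiting share of community $j$. This is a misprint, as the case $t=0$ shows, and our $q_{j,d}$ includes the factor.

Convergence in norm also shows that the fraction of inactive vertices tends to $\sum_{j,d,u}i_{j,d,u}(y)$, and that $A_a/n$ tends to $g_a(y)$, as in \cite[Corollary 8.8]{MSLL}. General $k$ is the setting of \cite[Theorem 8.9]{MSLL}. If the multigraph is simple with probability bounded away from zero, all these limits survive conditioning on simplicity.
\end{remark}

\begin{remark}\label{rem:lip}
The inner sum in the definition of $F$ changes by at most $|d|\,\|y-y'\|_\infty$ when $y$ is replaced by $y'$, as one sees by using the same labels for both points. So $F$ is Lipschitz if $\sum_{j,d}|d|^2p_{j,d}<\infty$. Part 1 then applies to arbitrary thresholds.
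\end{remark}

\section{Open Problems}\label{sec:open}

Two cases lie outside both Theorem~\ref{thm:main} and the theorem of \cite{MSLL}.
\begin{enumerate}
\item What happens if $\mu^*$ is not isolated from below? Our proof still shows that the final levels are asymptotically at most $\mu^*$. It does not say how far the cascade continues.
\item Which trajectory is followed if \eqref{eq:ode} has several solutions? By Remark~\ref{rem:lip}, this can only occur when the degrees have infinite second moment. Lemma~\ref{lem:ode} shows that every limit of the levels is a solution, but it does not select one.
\end{enumerate}

\appendix
\section{Proofs of Lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:law}}\label{app:law}

Let $s$ be either $0$ or the time of a pairing. We show by induction that, given the seeds and the history of pairings up to time $s$, the labels of the inactive half-edges are independent, and uniform on $(0,M_a(s))$ in class $a$. This is true at time $0$.

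Suppose that it is true at time $s$. Then the variables $\log(M_a(s)/U_e)$ are independent standard exponentials. Until the next pairing, each of them is used up at the constant speed $h_a$, and $e$ is paired when its variable runs out. They therefore act as independent exponential clocks with the rates \eqref{eq:rate}. Together with the clocks of the second rule, they give the next pairing and its time the correct law. By the memoryless property, the unused parts of the other variables are again independent standard exponentials. This completes the induction. \qed

\subsection{Proof of Lemma \ref{lem:lln}}\label{app:lln}

\noindent\emph{Inactive vertices.}
By \eqref{eq:static}, it suffices to show that
\[
\sup_{y\in\cube}\ \sum_{j,d,u}(1+|d|)\,\bigl|\widehat I_{j,d,u}(y)/n-i_{j,d,u}(y)\bigr|\pto0 .
\]
The terms with $|d|>D$ add up to at most $\sum_{j,\,|d|>D}(1+|d|)(n_{j,d}/n+p_{j,d})$. By \eqref{eq:scheffe}, the limit of this bound as $n\to\infty$ is small when $D$ is large. So we may treat one index $(j,d,u)$ at a time.

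For fixed $y$, the count $\widehat I_{j,d,u}(y)$ is binomial with $n_{j,d}$ trials. By \eqref{eq:labels} and the law of large numbers, $\widehat I_{j,d,u}(y)/n\pto i_{j,d,u}(y)$. This holds simultaneously at all points of the grid of mesh $1/L$ in $\cube$, for any fixed integer $L$. Put $\Lambda=\sum_a\lambda_a$. With probability tending to $1$, each of the $L$ grid intervals in $[0,1]$ contains at most $2\Lambda n/L$ labels. Rounding $y$ to the grid changes $u_v(y)$ only if $v$ has a label in one of the $k$ grid intervals that contain the coordinates $y_{(j,l)}$. Rounding therefore changes $\widehat I_{j,d,u}(y)/n$ by at most $2k\Lambda/L$. Since $i_{j,d,u}$ is uniformly continuous and $L$ is arbitrary, the convergence is uniform in $y$.

\smallskip
\noindent\emph{Unpaired half-edges.}
Fix a class $a$, and put $R=N_a-\delta_a$ and $\gamma=h_a+h_\ba$. If $a\ne\ba$, then $N_a$ drops by $1$ at rate $A_a+A_\ba$. If $a=\ba$, it drops by $2$ at rate $A_a$. In both cases its drift is $-(A_a+A_\ba)=-\gamma R$. Hence
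\[
W(s)=R(s)-R(0)+\int_0^s\gamma(r)R(r)\,dr
\]
is a martingale in the filtration of the process of adoption. Its squared jumps add up to at most $2N_a(0)$, so Doob's inequality gives $\expect\sup_sW(s)^2\le8N_a(0)=O(n)$.

The function $Z=R(0)M_aM_\ba$ satisfies $Z(s)=R(0)-\int_0^s\gamma Z$. So $E=R-Z-W$ satisfies $E(s)=-\int_0^s\gamma\,(E+W)$, whose solution is
\[
E(s)=-\int_0^sW(r)\,\gamma(r)\,e^{-\int_r^s\gamma}\,dr .
\]
As $\gamma\ge0$, this gives $|E(s)|\le\sup|W|$, and thus $\sup|R-Z|\le2\sup|W|$. Since $R(0)/n\to\lambda_a$, we conclude that $\sup_s|N_a(s)/n-\nu_a(M(s))|\pto0$.

\smallskip
\noindent\emph{Active half-edges.}
Comparing \eqref{eq:balance} with \eqref{eq:identity} shows that $|A_a/n-g_a(M)|$ is at most the sum of the two errors just bounded. \qed

\subsection{Proof of Lemma \ref{lem:pf}}\label{app:pf}

Suppose that $z\le\mu^*$ and $F(z)\le z$, and put $w=\mu^*-z\ge0$. Expanding $F$ at $\mu^*$ gives $(\mathrm{Id}-J)w\le o(\|w\|_\infty)\one$. The matrix $(\mathrm{Id}-J)^{-1}=\sum_{r\ge0}J^r$ exists and has nonnegative entries. Multiplying by it gives $0\le w\le o(\|w\|_\infty)\one$. If $\|w\|_\infty$ is small enough, this forces $w=0$. \qed

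\end{document}
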